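\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Wey}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Grass}{Gr}

\begin{document}

\title{Vanishing resonance and cyclic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the roots-and-weights criterion of Papadima
and Suciu for the vanishing of the resonance variety $\RR(V,K)$, where
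$V$ is an irreducible module over a complex semisimple Lie algebra and
$K\subseteq V\wedge V$ is a submodule. We deduce the criterion from a
fact of linear algebra: if $v$ is a cyclic vector for a set $X$ of
operators on $V$, and $K$ is an $X$-invariant subspace containing
$v\wedge xv$ for all $x\in X$, then $\RR(V,K)=\{0\}$. The Leibniz rule
and the exponential of a matrix take the place of algebraic groups,
Borel's fixed point theorem, and Engel's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Resonance varieties and Koszul modules}
\label{subsec:defs}

All vector spaces in this note are complex and finite-dimensional.
Given a subspace $K\subseteq V\wedge V$, write
$K^{\perp}\subseteq V^*\wedge V^*$ for its annihilator.
In \cite{PS}, Papadima and Suciu study the \emph{resonance variety}
\[
\RR(V,K)=\{a\in V^* \mid 0\ne a\wedge b\in K^{\perp}
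\text{ for some } b\in V^*\}\cup\{0\},
\]
together with the \emph{Koszul module} $\Wey(V,K)$. The latter is the
graded module over $S=\Sym(V)$ obtained as the cokernel of the
$S$-linear map
\begin{equation}
\label{eq:koszul}
\begin{gathered}
\textstyle S\otimes \bigwedge^3 V \longrightarrow
S\otimes \big((V\wedge V)/K\big),\\
u_1\wedge u_2\wedge u_3 \longmapsto
u_1\otimes (u_2\wedge u_3)-u_2\otimes (u_1\wedge u_3)
+u_3\otimes (u_1\wedge u_2).
\end{gathered}
\end{equation}

\subsection{Roots and weights}
\label{subsec:main}

Let $\g$ be a complex semisimple Lie algebra, with simple roots $\Delta$
and standard generators $x_\beta,y_\beta,h_\beta$, for $\beta\in\Delta$.
The main theorem of \cite{PS} decides when the resonance vanishes, for
an irreducible $\g$-module $V$ and a submodule $K$. We prove it in
\S\ref{subsec:proof}, in the following form.

\begin{theorem}[Papadima--Suciu]
\label{thm:main}
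Let $V$ be an irreducible $\g$-module whose dual $V^*$ has highest
weight $\lambda^*$ and maximal vector $v_{\lambda^*}$. For a submodule
$K\subseteq V\wedge V$, the following are equivalent.
\begin{enumerate}
\item \label{m1}
$\RR(V,K)=\{0\}$.
\item \label{m2}
$\dim_{\C}\Wey(V,K)<\infty$.
\item \label{m3}
$v_{\lambda^*}\wedge y_\beta v_{\lambda^*}\notin K^{\perp}$, for every
$\beta\in\Delta$ with $(\lambda^*,\beta)\ne 0$.
\item \label{m4}
$K^{\perp}$ has no irreducible summand of highest weight
$2\lambda^*-\beta$, with $\beta\in\Delta$ and $(\lambda^*,\beta)\ne 0$.
\item \label{m5}
$K^{\perp}$ has no weight of the form $2\lambda^*-\beta$, with
$\beta\in\Delta$.
\end{enumerate}
\end{theorem}

The implications \eqref{m1}$\Rightarrow$\eqref{m3} and
\eqref{m4}$\Rightarrow$\eqref{m1} give the two parts of
\cite[Theorem~1.2]{PS}. The equivalence of \eqref{m1}, \eqref{m2},
and \eqref{m4} gives \cite[Corollaries~1.3 and~4.7]{PS}. The criterion
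was applied in \cite{PS} to Weyman modules and Torelli groups, and later
by Chmiel \cite{Ch} to Kac--Moody algebras.

The substance of the theorem is that the conditions on weights force
$\RR(V,K)$ to vanish. The proof in \cite{PS}, which extends arguments
from \cite{DP,PS-johnson}, integrates $\g$ to an algebraic group and uses
Borel's fixed point theorem to place $v_{\lambda^*}$ in a non-zero
resonance variety. Engel's theorem and an analysis of weight components
then produce a maximal vector of $K^{\perp}$ of the required weight.
We know of no other published proof of the general case. One can shorten
this one by applying Borel's theorem directly to the projective variety
$\PP(K^{\perp})\cap\Grass_2(V^*)$. That route still needs the algebraic
group, the fixed point theorem, and a description of the fixed planes.

\subsection{Cyclic vectors and Wronskians}
\label{subsec:idea}

Our proof does not look for a fixed point. It uses that a lowest weight
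vector $v$ generates $V$ under the operators $x_\beta$, and that
condition \eqref{m5} puts each $v\wedge x_\beta v$ in $K$. These two
facts imply vanishing for any set of operators on any vector space
(Theorem~\ref{thm:cyclic}). Indeed, one application of the Leibniz rule
shows that $\RR(V,K)$ annihilates $v$. The subspace annihilated by
$\RR(V,K)$ is invariant, so it is all of $V$.

For a single operator, this is the classical fact that two analytic
functions with zero Wronskian are proportional. In the guise of Wahl's
Gaussian map $f\wedge g\mapsto f\,dg-g\,df$ (see \cite{Wa}), that fact
is a known source of vanishing resonance. Aprodu, Farkas, Papadima,
Raicu, and Weyman \cite{AFPRW} approach the case $\g=\fsl_2(\C)$ through
this map, and Aprodu, Farkas, Raicu, and Weyman \cite{AFRW} use it for
line bundles on smooth projective varieties. Those are the closest
precedents for our method. Applied to the highest weight orbit, the
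Gaussian map gives vanishing when $K$ contains all of $v\wedge\g v$.
Theorem~\ref{thm:cyclic} asks only for the simple root directions,
as the sharp criterion requires; see Example~\ref{ex:sl3}.

\section{Cyclic vectors and resonance}
\label{sect:cyclic}

This section contains the main argument, which involves no Lie theory.

\subsection{Operators and words}
\label{subsec:words}

We pair $V^*\wedge V^*$ with $V\wedge V$ by
\[
\langle a\wedge b,\,u\wedge u'\rangle=a(u)b(u')-a(u')b(u),
\]
and we let an operator $x\in\End(V)$ act on $V\wedge V$ by the
Leibniz rule,
\[
x(u\wedge u')=xu\wedge u'+u\wedge xu'.
\]

\begin{definition}
\label{def:cyclic}
Fix a subset $X\subseteq\End(V)$ and a vector $v\in V$. A \emph{word of
length $k\ge 0$} is a vector of the form $x_k\cdots x_1v$, with all
$x_i\in X$. The vector $v$ is \emph{cyclic} for $X$ if the words span $V$.
\end{definition}

\subsection{A vanishing criterion}
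\label{subsec:vanish}

\begin{theorem}
\label{thm:cyclic}
Let $v$ be a cyclic vector for $X\subseteq\End(V)$, and let
$K\subseteq V\wedge V$ be an $X$-invariant subspace. If
$v\wedge xv\in K$ for all $x\in X$, then $\RR(V,K)=\{0\}$.
\end{theorem}

\begin{proof}
Write $\RR=\RR(V,K)$, and put
\[
N=\{u\in V\mid a(u)=0 \text{ for all } a\in\RR\}.
\]
We must show that $N=V$. As $v$ is cyclic, it suffices to check that
$N$ contains $v$ and is $X$-invariant.

\smallskip
\emph{$N$ contains $v$.}
Suppose $0\ne a\wedge c\in K^{\perp}$. The plane spanned by $a$ and $c$
contains some $b\ne 0$ with $b(v)=0$, and $a\wedge b\in K^{\perp}$.
Choose a word $w=x_k\cdots x_1v$ with $b(w)\ne 0$ and $k$ as small as
possible; then $k\ge 1$. By the Leibniz rule,
\[
x_k\cdots x_2\,(v\wedge x_1v)=v\wedge w+\sum\nolimits_i u_i\wedge u_i',
\]
where $u_i$ and $u_i'$ are words whose lengths are positive and add up
to $k$. (The sum is empty if $k=1$.) The left side lies in $K$. On the
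right, $b$ kills $v$ and, by minimality of $k$, every $u_i$ and $u_i'$.
Pairing with $a\wedge b$ therefore gives $0=a(v)b(w)$. Hence $a(v)=0$.

\smallskip
\emph{$N$ is $X$-invariant.}
Let $x\in X$ and $t\in\C$. The exponential of the operator $tx$ on
$V\wedge V$ preserves $K$, and it sends $u\wedge u'$ to
$e^{tx}u\wedge e^{tx}u'$. Thus, if $a\wedge c$ is a non-zero element of
$K^{\perp}$, then so is $(a\circ e^{tx})\wedge(c\circ e^{tx})$.
It follows that $a(e^{tx}u)=0$ for all $a\in\RR$ and $u\in N$.
Differentiating at $t=0$ gives $a(xu)=0$. Hence $xu\in N$.
\end{proof}

\begin{remark}
\label{rem:wronskian}
Suppose $X=\{x\}$. Since $v$ is cyclic, the formula
$\varphi_a(t)=a(e^{tx}v)$ embeds $V^*$ in the space of entire functions,
and
\[
\langle a\wedge b,\,e^{tx}(v\wedge xv)\rangle
=\varphi_a\varphi_b'-\varphi_a'\varphi_b .
\]
This is the Wronskian mentioned in \S\ref{subsec:idea}.
\end{remark}

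\subsection{Finiteness of Koszul modules}
\label{subsec:finite}

The next lemma is \cite[Lemma~2.4]{PS}; see also \cite[\S2]{Fa}.
We need it only for condition \eqref{m2}, and we include the standard
argument to keep the proof complete.

\begin{lemma}
\label{lem:finite}
For any subspace $K\subseteq V\wedge V$, the module $\Wey(V,K)$ is
finite-dimensional precisely when $\RR(V,K)=\{0\}$.
\end{lemma}

\begin{proof}
Regard $S$ as the ring of polynomial functions on $V^*$. Evaluating
\eqref{eq:koszul} at a point $a\ne 0$ and transposing, we obtain the map
$K^{\perp}\to\bigwedge^3V^*$, $\omega\mapsto a\wedge\omega$. Its kernel
is $K^{\perp}\cap(a\wedge V^*)$. So the fiber of $\Wey(V,K)$ at $a$ is
non-zero exactly when $a\in\RR(V,K)$. By Nakayama's lemma and the
Nullstellensatz, a finitely generated graded $S$-module is
finite-dimensional exactly when its fibers at all points $a\ne 0$ vanish.
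\end{proof}

\section{Weights and resonance}
\label{sect:weights}

In this section, we translate the hypothesis of Theorem~\ref{thm:cyclic}
into the language of weights, and deduce Theorem~\ref{thm:main}.

\subsection{Highest and lowest weights}
\label{subsec:standard}

We use only the following textbook facts \cite[\S\S6, 18, 20, 21]{Hu}.
For $\alpha,\beta\in\Delta$, the operator $x_\beta$ raises weights by
$\beta$, the operator $y_\beta$ lowers them by $\beta$, and
$[x_\alpha,y_\beta]=\delta_{\alpha\beta}h_\beta$. For any weight $\mu$,
we have $\mu(h_\beta)=2(\mu,\beta)/(\beta,\beta)$.

Every $\g$-module is the direct sum of its weight spaces, and every
submodule is a direct summand. A \emph{maximal vector} is a non-zero
weight vector killed by all the $x_\alpha$. If its weight is $\mu$, then
$\mu(h_\beta)\ge 0$ for all $\beta\in\Delta$, and it generates a copy of
the irreducible module $V(\mu)$.

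In an irreducible module, a maximal vector is cyclic for
$\{y_\beta\}_{\beta\in\Delta}$; symmetrically, a lowest weight vector is
cyclic for $\{x_\beta\}_{\beta\in\Delta}$. Weight vectors in dual
modules pair to zero unless their weights are opposite. In particular,
if $V^*=V(\lambda^*)$, then the lowest weight of $V$ is $-\lambda^*$.

\subsection{A weight space in the exterior square}
\label{subsec:line}

With notation as in Theorem~\ref{thm:main}, put $f=v_{\lambda^*}$ and
$\omega_\beta=f\wedge y_\beta f$. The following computation is well
known; compare \cite[Lemmas~3.3 and~3.4]{PS}.

\begin{lemma}
\label{lem:line}
For $\beta\in\Delta$, the subspace of weight $2\lambda^*-\beta$ in
$V^*\wedge V^*$ is spanned by $\omega_\beta$. This vector is non-zero if
and only if $(\lambda^*,\beta)\ne 0$, in which case it is maximal.
\end{lemma}

\begin{proof}
The space $V^*\wedge V^*$ is spanned by products of two words in the
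operators $y_\alpha$ applied to $f$. The weight of such a product is
$2\lambda^*$ minus the sum of the simple roots indexing its letters.
As $\Delta$ is linearly independent, this weight is $2\lambda^*-\beta$
only when $y_\beta$ occurs once and no other letter occurs.
The product is then $\pm\omega_\beta$.

Next, $x_\alpha y_\beta f=\delta_{\alpha\beta}\lambda^*(h_\beta)f$, and
so $x_\alpha\omega_\beta=0$ for all $\alpha\in\Delta$.
If $(\lambda^*,\beta)\ne 0$, then $x_\beta$ kills $f$ but not
$y_\beta f$, whence $\omega_\beta\ne 0$. Conversely, if
$\omega_\beta\ne 0$, then $\omega_\beta$ is maximal. Thus
$2\lambda^*(h_\beta)-2\ge 0$, and $(\lambda^*,\beta)\ne 0$.
\end{proof}

\subsection{The roots-and-weights criterion}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions \eqref{m1} and \eqref{m2} are equivalent by
Lemma~\ref{lem:finite}.

Conditions \eqref{m3}, \eqref{m4}, and \eqref{m5} are equivalent by
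Lemma~\ref{lem:line}. Indeed, if $2\lambda^*-\beta$ is a weight of
$K^{\perp}$, then $(\lambda^*,\beta)\ne 0$ and
$\omega_\beta\in K^{\perp}$. In that case, $\omega_\beta$ generates a
summand of $K^{\perp}$ of highest weight $2\lambda^*-\beta$. Any such
summand, in turn, makes $2\lambda^*-\beta$ a weight of $K^{\perp}$.

If \eqref{m3} fails, then $0\ne f\wedge y_\beta f\in K^{\perp}$ for some
$\beta$, and so $f\in\RR(V,K)$. Thus \eqref{m1} implies \eqref{m3}.

Finally, assume \eqref{m5}, and let $v$ be a lowest weight vector of $V$.
For each $\beta\in\Delta$, the vector $v\wedge x_\beta v$ has weight
$-(2\lambda^*-\beta)$. It therefore pairs to zero with every weight
vector of $K^{\perp}$, and so it lies in $K$. Theorem~\ref{thm:cyclic},
with $X=\{x_\beta\}_{\beta\in\Delta}$, now gives \eqref{m1}.
\end{proof}

\begin{remark}
\label{rem:direct}
The proof also shows that $\RR(V,K)=\{0\}$ if and only if
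$v\wedge x_\beta v\in K$ for all $\beta\in\Delta$. This form of the test
makes no reference to dual modules.
\end{remark}

\begin{example}
\label{ex:sl3}
Let $V=\g=\fsl_3(\C)$, and let $K$ be the kernel of the Lie bracket
$\g\wedge\g\to\g$. In terms of matrix units, $v=E_{31}$, and the two
vectors $x_\beta v$ are $-E_{32}$ and $E_{21}$. Both commute with $v$,
so $\RR(V,K)=\{0\}$. However, $[v,[E_{13},v]]=2v$, and so $K$ does not
contain $v\wedge\g v$. Hence this case is not covered by the Gaussian
map argument recalled in \S\ref{subsec:idea}.
\end{example}

\section{Weyman modules and Torelli groups}
\label{sect:applications}

We close by indicating how the vanishing results of
\cite[\S\S5 and~7]{PS} follow.

\subsection{Weyman modules}
\label{subsec:weyman}

Take $\g=\fsl_2(\C)$ and $V_n=\Sym^n\C^2$, with $n\ge 1$. There is one
simple root $\beta$. The vector $v\wedge x_\beta v$ spans the lowest
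weight space of $V_n\wedge V_n$, and it generates the unique summand
$V_{2n-2}$. By Remark~\ref{rem:direct} and Lemma~\ref{lem:finite}, a
submodule $K$ has finite-dimensional Koszul module exactly when it
contains this summand. The choice $K=V_{2n-2}$ gives the finiteness of
the Weyman modules from Eisenbud's article \cite{Ei}.

\subsection{Torelli groups}
\label{subsec:torelli}

For a finitely generated group $G$, one takes $V^*=H^1(G,\C)$ and lets
$K^{\perp}$ be the kernel of the cup product on $V^*\wedge V^*$.
By Theorem~\ref{thm:main}, it is enough to check that $2\lambda^*-\mu$ is
not a simple root, for each summand $V(\mu)$ of $K^{\perp}$. We use the
standard coordinates $t_i$, put $\lambda_i=t_1+\cdots+t_i$, and quote the
module structures as recorded in \cite[\S7]{PS}.

For the outer Torelli group of a free group of rank $n\ge 4$, we have
$\g=\fsl_n(\C)$. By Pettet \cite{Pe}, $\lambda^*=\lambda_1+\lambda_{n-2}$
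and $K^{\perp}=V(\lambda^*+\lambda_{n-1})$. The difference
$2\lambda^*-\mu$ is $t_1-t_{n-1}$, which is not simple.

For the Torelli group of a closed surface of genus $g\ge 4$, we have
$\g=\fsp_{2g}(\C)$. By Hain \cite{Ha}, $\lambda^*=\lambda_3$ and
$K^{\perp}=V(2\lambda_2)\oplus V(0)$. The differences are $2t_3$ and
$2\lambda_3$, and neither is simple.

Thus the resonance vanishes in both cases, as first shown in
\cite{PS-johnson} and \cite{DP}, respectively.

\end{document}
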